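\documentclass[oneside,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setenumerate[0]{label={\rm (\roman*)}, leftmargin=*}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Lie and Jordan algebras of quasi-Clifford algebras]{Lie and Jordan Algebras of Quasi-Clifford Algebras, their Defining Relations, and Circuits in Root Systems}
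\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a graph whose vertices are labeled by units of a commutative ring containing $\frac12$. In the quasi-Clifford algebra of $\Gamma$ the vertices generate a Lie algebra $\fK(\Gamma)$ and a Jordan algebra $\fJ(\Gamma)$. Cuypers characterized these algebras by relations on pairs of generators, assuming that the generators lie in an associative algebra and have prescribed squares there.

We remove the associative algebra from both characterizations, for all graphs. The Jordan relations already define $\fJ(\Gamma)$. The Lie relations define $\fK(\Gamma)$ once one relation is added for each induced subgraph that is the graph of a minimal dependent set of roots of type $A$, $D$ or $E$. No graph can be omitted from this list.

As an application we find generators for the common kernel of the generalized spin representations of the compact subalgebra of a simply laced Kac-Moody algebra. In type $E_n$, $n\geq 9$, one generator suffices.
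\end{abstract}

\maketitle

\section{Introduction}

Throughout, $R$ is a nonzero commutative ring containing $\frac12$, and $\Gamma=(\cV,\mathcal{E},\lambda)$ is a graph with a labeling $\lambda:\cV\to R^*$. The graph may be infinite or disconnected. We write $v\sim w$ for adjacency, and subgraphs are always induced.

The \emph{quasi-Clifford algebra} $\fC(\Gamma)$, see \cite{GH,Cuy}, is the associative algebra with generators $v\in\cV$ in which $v^2=\lambda(v)\one$, adjacent vertices anticommute, and nonadjacent vertices commute. Put $[x,y]=\frac12(xy-yx)$ and $x\circ y=\frac12(xy+yx)$. Under these products $\cV$ generates a Lie algebra $\fK(\Gamma)$ and a unital Jordan algebra $\fJ(\Gamma)$. For distinct $v,w$ the elements $x_v=v$ satisfy
\begin{equation}\label{lierel}
\begin{array}{rll}
{[x_v,x_w]}&=0&\textrm{if } v\not\sim w,\\
{[x_v,[x_v,x_w]]}&=\lambda(v)x_w&\textrm{if } v\sim w,
\end{array}
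\end{equation}
and
\begin{equation}\label{jordanrel}
\begin{array}{rll}
x_v\circ x_v&=\lambda(v)\one,&\\
x_v\circ x_w&=0&\textrm{if } v\sim w,\\
x_v\circ(x_v\circ x_w)&=\lambda(v)x_w&\textrm{if } v\not\sim w.
\end{array}
\end{equation}

Cuypers \cite[Theorems 1.2 and 1.3]{Cuy} describes $\fK(\Gamma)$ and $\fJ(\Gamma)$ under connectivity assumptions. He shows that they are universal for these relations among algebras generated by elements $x_v$ of an \emph{associative} algebra with $x_v^2=\lambda(v)\one$. The Lie algebras generated by Pauli strings have since been classified in \cite{ACEB,Cuy26,GHZ}. These results also concern subalgebras of an associative algebra.

For abstract Lie algebras the relations \eqref{lierel} are not enough. If $R$ is a field of characteristic $0$ and $\lambda=-1$, then by Berman \cite{Berman} they define the compact subalgebra of the Kac-Moody algebra with diagram $\Gamma$, which is usually of infinite dimension. In this paper we determine the missing relations.

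We call a finite graph $\Delta$ a \emph{circuit} if the free $\Z$-module on its vertices carries a positive semidefinite integral symmetric form such that $(v,v)=2$ for all vertices $v$, the product $(v,w)$ is odd exactly when $v\sim w$, and the radical is spanned by a vector
$$\delta=\sum_{v\in\Delta}d_vv\quad\textrm{with all } d_v\neq 0.$$
The only circuit on two vertices is a nonadjacent pair. The others are the non-orthogonality graphs of the minimal dependent sets of at least three roots in root systems of type $A$, $D$ or $E$. They are the cycles, the line graphs of two cycles joined by a path, and finitely many graphs on $7$, $8$ or $9$ vertices; see Section \ref{sect:circuits}.

Every circuit has a vertex $u$ with $d_u=\pm1$. Moreover, there is a Lie monomial $m_\Delta$ in the other vertices whose value in $\fC(\Delta)$ is a unit times the product of the vertices $v\neq u$ with $d_v$ odd. We make any choice of $u$ and $m_\Delta$ and put
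$$r_\Delta=[u,m_\Delta].$$
For a cycle $v_0,\dots,v_k$ we can take $r_\Delta=[v_0,[v_1,\dots,[v_{k-1},v_k]\dots]]$. Our main result is the following.

\begin{theorem}\label{mainlie}
Let $\fg$ be a Lie algebra over $R$ generated by elements $x_v$, $v\in\cV$, satisfying \eqref{lierel}. Then the following are equivalent.
\begin{enumerate}
\item The map $v\mapsto x_v$ extends to a homomorphism from $\fK(\Gamma)$ onto $\fg$.
\item $[x_v,[[x_v,y],[x_v,z]]]=0$ for all $v\in\cV$ and $y,z\in\fg$.
\item For every subgraph $\Delta$ of $\Gamma$ that is a circuit, $r_\Delta$ vanishes on the $x_v$.
\end{enumerate}
\end{theorem}

So \eqref{lierel} and the relations $r_\Delta=0$ form a presentation of $\fK(\Gamma)$, which is finite if $\Gamma$ is finite. The circuits are exactly the graphs that need a relation of their own:

\begin{theorem}\label{optimal}
Let $\Gamma$ be finite with at least three vertices. Then $\Gamma$ is a circuit if and only if some Lie algebra contains elements $x_v$ such that $v\mapsto x_v$ extends to a homomorphism on $\fK(\Delta)$ for every proper subgraph $\Delta$, but not on $\fK(\Gamma)$.
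\end{theorem}

Theorem \ref{mainlie} is proved in Sections \ref{sect:moves}--\ref{sect:char}. Section \ref{sect:kac} contains the proof of Theorem \ref{optimal} and an application to the generalized spin representations of \cite{HKL}.

Related presentations are known for groups and for split Lie algebras. For a positive definite basis of roots, relations attached to the induced cycles present the Weyl group, see Cameron, Seidel and Tsaranov \cite{CST}, and the semisimple Lie algebra, see Barot and Rivera \cite{BR}. Felikson and Tumarkin \cite{FT} found that affine Weyl groups can require further relations. In Theorem \ref{mainlie} no positivity is assumed. We use the changes of generators of Brown and Humphries \cite{BH}, which also underlie \cite{Seven,ACEB}. The main work is to show that they preserve the circuit relations. The last step relies on Hall's classification of cotriangular spaces \cite{Hall1,Hall2}, whose connection with Lie algebras was developed in \cite{BCCHP}.

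For Jordan algebras no further relations are needed.

\begin{theorem}\label{mainjordan}
Let $J$ be a unital Jordan algebra over $R$ generated by elements $x_v$, $v\in\cV$, satisfying \eqref{jordanrel}. Then $v\mapsto x_v$ extends to a homomorphism from $\fJ(\Gamma)$ onto $J$. In particular, the Jordan algebra presented by \eqref{jordanrel} is $\fJ(\Gamma)$, and is special.
\end{theorem}

We deduce this from Theorem \ref{mainlie} in Section \ref{sect:jordan}.

\section{Families of elements and their moves}\label{sect:moves}

Let $V$ be the $\F_2$-space with basis $\cV$, and let $f$ be the alternating form on $V$ with $f(v,w)=1$ exactly for adjacent vertices. By \cite[Theorem 1.1]{Cuy}, $\fC(\Gamma)$ is a twisted group algebra of $V$. It is thus $V$-graded with one basis element in each degree, and basis elements of degrees $p,q$ commute or anticommute according as $f(p,q)$ is $0$ or $1$.

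Adjoining a square root of each $-\lambda(v)$ to $R$ gives a ring $R'$ that has an $R$-basis containing $1$. A Lie algebra $\fg$ embeds in $\fg\otimes R'$, and each condition of Theorem \ref{mainlie} holds for $\fg$ if and only if it holds for $\fg\otimes R'$. After rescaling the generators we may therefore assume, as we do until Section \ref{sect:jordan}, that \emph{all labels are $-1$}. The value in $\fK(\Gamma)$ of a Lie monomial in the vertices is then either $0$, or has square $-\one$ and is determined up to sign by its degree.

A \emph{family} on $\Gamma$ is a tuple $X=(x_v)_{v\in\cV}$ of elements of a Lie algebra. We call it \emph{Clifford} if $v\mapsto x_v$ extends to a homomorphism on $\fK(\Gamma)$. We write $\Gamma-v$ and $X-v$ for the results of deleting $v$. Two elements $x,y$ are \emph{linked} if $[x,[x,y]]=-y$ and $[y,[y,x]]=-x$.

\begin{lemma}\label{subst}
Let $\psi$ be a homomorphism on $\fK(\Gamma)$ and let $\Delta$ be a graph. Suppose that the elements $p_w\in\fK(\Gamma)$, $w\in\Delta$, have square $-\one$, anticommute for adjacent vertices and commute otherwise. Then $(\psi(p_w))_{w\in\Delta}$ is Clifford.
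\end{lemma}

\begin{proof}
The homomorphism $\fC(\Delta)\to\fC(\Gamma)$ with $w\mapsto p_w$ maps $\fK(\Delta)$ into $\fK(\Gamma)$.
\end{proof}

Let $ab$ be an edge. A \emph{move} at $ab$ replaces the vertex $b$ by $b'=a+b\in V$ and the element $x_b$ by $x_{b'}=[x_a,x_b]$. Adjacency in the new graph is given by $f$. Deleting $a$ from the result gives the \emph{contraction} $X/ab$, a family on a graph $\Gamma/ab$. Up to signs, a move is its own inverse and $X/ab=X/ba$. By Lemma \ref{subst}, subfamilies, sign changes, moves and contractions of Clifford families are Clifford.

\begin{lemma}\label{three}
A family satisfying \eqref{lierel} on a graph with at most three vertices, other than a triangle, is Clifford. A family $x,y,z$ satisfying \eqref{lierel} on a triangle is Clifford if $[x,[y,z]]=0$.
\end{lemma}

\begin{proof}
For the first statement we may assume the graph to be connected. It suffices to span the Lie algebra presented by \eqref{lierel} by monomials that are independent in $\fK(\Gamma)$. For an edge, $x,y,[x,y]$ will do.

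For a path $y\sim x\sim z$, the span of $y,z,x,Yx,Zx,YZx$ is invariant under the commuting maps $Y=\ad y$ and $Z=\ad z$. We have $[x,Yx]=y$ and $[x,Zx]=z$. Applying $Z$ to the first equation and $Y$ to the second, and adding, gives $2[x,YZx]=0$. So the span is invariant under $\ad x$ too.

The triangle is, up to sign, a move of the path $x\sim y\sim[y,z]$.
\end{proof}

\section{Circuits and their lattices}\label{sect:circuits}

A \emph{lattice} is a free $\Z$-module of finite rank with an even symmetric bilinear form, and a \emph{root} is a vector $\beta$ with $(\beta,\beta)=2$. Two roots are adjacent if their product is odd. If $a,b$ belong to a basis of roots and $(a,b)=\pm1$, then replacing $b$ by $b\mp a$ is again called a move. It induces a move of the graph.

The arguments in the next three lemmas are standard in the theory of integral quadratic forms, where they go back to Ovsienko; see \cite[Chapter 1]{Ringel}.

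\begin{lemma}\label{posdef}
Moves and sign changes carry a basis of roots $B$ of a positive definite lattice to any base of its root system. In particular, every root is obtained from $\pm B$ by repeatedly adding two roots with product $-1$.
\end{lemma}

\begin{proof}
Take a real linear form $h$ that vanishes on no root, and change signs so that $h>0$ on $B$. If $(a,b)=1$ and $h(b)>h(a)$, replace $b$ by $b-a$. There are finitely many roots, so this process stops, and it stops at a base. The image of a base under a simple reflection is reached by moves and one sign change, and the Weyl group is transitive on bases.
\end{proof}

Let $\Delta$ be a circuit with lattice $\Lambda$ and radical $\Z\delta$. Proper subsets of $\Delta$ span positive definite lattices. So, if $\Delta$ has at least three vertices, it is connected, it is not a path, and distinct vertices have product $0$ or $\pm1$.

A vertex $u$ is \emph{special} if $d_u=\pm1$. An edge $ab$ is \emph{null} if $\delta$ lies in the span of $\Delta/ab$; for $(a,b)=-1$ this says that $d_a=d_b$. Contracting a null edge gives a circuit with the same $\delta$. A move at an edge that is not null gives a circuit with the same lattice.

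\begin{lemma}\label{circuit}
Let $\Delta$ be a circuit with at least three vertices. Its form is unique up to changing signs of vertices, and it has a special vertex. Sign changes and moves at edges that are not null carry $\Delta$ to a basis whose Gram matrix is an affine Cartan matrix.
\end{lemma}

\begin{proof}
The lattice of an induced cycle is positive definite for one value of the product of the numbers $(v,w)$ along its edges, and singular for the other. So this product is determined by whether the cycle is a proper subgraph. Induced cycles span the cycle space, which gives uniqueness.

Change signs so that all $d_v>0$. If $(a,b)=1$, then $ab$ is not null, and replacing $b$ by $b-a$ changes only the coefficient $d_a$, to $d_a+d_b$. There are finitely many possible Gram matrices, so we arrive at one without positive entries off the diagonal. This is an affine Cartan matrix. One of its coefficients is $1$, and coefficients never decreased.
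\end{proof}

\begin{lemma}\label{critical}
Let $D$ be a basis of roots with all products in $\{0,\pm1,\pm2\}$. If its span is not positive definite, while the spans of its proper subsets are, then $D$ is a circuit with the given form.
\end{lemma}

\begin{proof}
This is clear if $|D|=2$. Otherwise take an integral vector $z=\sum z_vv\neq0$ with $(z,z)\le0$ and $\sum|z_v|$ minimal. No $z_v$ is zero, so we may assume that all are positive. From $(z-v,z-v)\geq2$ we get $(z,v)\le\frac12(z,z)$, and hence $(z,z)\le\frac12(z,z)\sum z_v$. As $\sum z_v\geq3$, this forces $(z,z)=0$, and then $(z,v)=0$ for all $v$.
\end{proof}

Let $\Delta$ be a circuit, let $u$ be special, say $d_u=1$, and let $\Lambda_0$ be the span of $\Delta-u$. Then $\Lambda=\Lambda_0\oplus\Z\delta$. The roots of $\Lambda_0$ form an irreducible system $\Phi_0$, whose type is called the \emph{type} of $\Delta$, and the roots of $\Lambda$ form the set $\Phi=\Phi_0+\Z\delta$. Lemma \ref{posdef}, applied to the root $\delta-u\in\Phi_0$, produces a monomial $m_\Delta$ as in the introduction.

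Modulo $\delta$, a circuit is a minimal dependent set of roots. Such sets are studied in \cite{Stem}. In type $A_k$ we find the cycle of roots $\pm(e_i-e_{i+1})$, with indices modulo $k+1$. In type $D_k$, $k\geq4$, regard $\pm e_i\pm e_j$ as an edge joining the \emph{points} $i$ and $j$. By \cite{Zas}, a circuit of type $D_k$ then consists of two cycles of length at least $2$, joined by a path of length at least $0$, and covering all $k$ points. The coefficients $d_v$ are $\pm1$ on the cycles and $\pm2$ on the path. A circuit of type $E_k$ has $k+1$ vertices.

We also need the homomorphisms $\varphi:\Lambda_0\to\F_2$. Each is $(\mu,\cdot)$ modulo $2$ for a weight $\mu$, unique modulo twice the weight lattice. We call $\varphi$ \emph{short} if we can take $(\mu,\mu)<2$, in which case $\mu$ is zero or minuscule. We say that $\varphi$ is of \emph{root type} if we can take $\mu\in\Phi_0$. Up to the Weyl group, the nonzero $\varphi$ are as follows.
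\begin{itemize}
\item In type $A_k$, $\varphi$ corresponds to a partition of the $k+1$ indices into parts of sizes $1\le j\le l$. It is short if and only if $jl<2(j+l)$.
\item In type $D_k$, either $\mu=(1^j,0^{k-j})$ with $1\le j\le k/2$, or $\mu=(\pm\frac12,\dots,\pm\frac12)$. The short cases are $j=1$, and the half-integral ones with $k\le7$. Root type means $j=2$.
\item In type $E_k$, $\varphi$ is short, of root type, or \emph{exceptional}. The numbers of each kind are $27,36,0$ for $E_6$, and $28,63,36$ for $E_7$, and $0,120,135$ for $E_8$.
\end{itemize}
To describe the exceptional case, realize $E_8$ by the roots $\pm e_i\pm e_j$ and $\frac12(\pm1,\dots,\pm1)$ with an even number of minus signs, and $E_7$ by those with coordinate sum $0$. Then $\varphi$ is $0$ on the integral roots and $1$ on the half-integral roots. Its stabilizer contains $W(D_8)$, respectively $W(A_7)$, and is transitive on each of these two sets.

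\section{From relations to root vectors}\label{sect:roots}

On a lattice $\Lambda$ fix a bimultiplicative map $\varepsilon:\Lambda\times\Lambda\to\{\pm1\}$ with $\varepsilon(\beta,\beta)=(-1)^{(\beta,\beta)/2}$. Then $\varepsilon(\beta,\gamma)\varepsilon(\gamma,\beta)=(-1)^{(\beta,\gamma)}$. If $\Gamma$ is the graph of a basis of roots, then $\fC(\Gamma)$ has the basis $\bar\beta\in\Lambda/2\Lambda$ with $\bar\beta\bar\gamma=\varepsilon(\beta,\gamma)\overline{\beta+\gamma}$; see \cite[Section 4]{Cuy}.

Let $\Phi$ be a set of roots closed under its reflections $s_\beta$. A \emph{system of root vectors} on $\Phi$ consists of elements $x_\beta=x_{-\beta}$, $\beta\in\Phi$, of a Lie algebra, such that
$$[x_\beta,x_\gamma]=\begin{cases}0&\textrm{if }(\beta,\gamma)=0,\\ \varepsilon(\beta,\gamma)x_{\beta+\gamma}&\textrm{if }(\beta,\gamma)=-1.\end{cases}$$
In a positive definite lattice, roots that are congruent modulo $2\Lambda$ are equal up to sign. For a system on all roots of such a lattice, $\bar\beta\mapsto x_\beta$ is therefore a homomorphism, and the root vectors of any basis of roots form a Clifford family.

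\begin{lemma}\label{rootvectors}
Let $T$ be a finite graph without triangles, viewed as a Dynkin diagram with Weyl group $W$. Every family on $T$ satisfying \eqref{lierel} extends to a system of root vectors on the set $WT$ of real roots. If $T$ is of finite type, then the family is Clifford.
\end{lemma}

\begin{proof}
We may work in the $V$-graded Lie algebra presented by \eqref{lierel}. Let $\pi$ be its projection onto $\fK(T)$. For a vertex $v$ put $\tau_v(x_t)=[x_v,x_t]$ if $t\sim v$, and $\tau_v(x_t)=x_t$ otherwise. In $\fC(T)$ this is the effect of conjugation by $\one+v$, and the elements $\one+v$ satisfy the braid relations. Any three generators form a Clifford family by Lemma \ref{three}. Hence $\tau_v$ respects \eqref{lierel}, and the resulting endomorphisms $\tau_v$ satisfy the braid relations. Also $\tau_v^2$ acts in degree $p$ as $(-1)^{f(v,p)}$. So $W$ acts on the homogeneous elements taken up to sign.

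Suppose that $wv=\pm v'$ for vertices $v,v'$. We claim that $wx_v=\pm x_{v'}$. We may assume that $wv=v'$ and $w\neq1$. Choose a vertex $t$ with $wt$ negative, and write $w=w'w''$ with $w''\in\langle s_v,s_t\rangle$ and $w'$ shortest in its coset. Since $w'v$ and $w't$ are positive and $v'$ has height one, $w''v$ is $v$ or $t$. The claim holds for $w''$, as $x_v,x_t$ form a Clifford family, and for $w'$ by induction on length.

For $\beta=wv$ we can now define $x_\beta=\pm wx_v$, with the sign fixed by $\pi(x_\beta)=\bar\beta$. The reflections in two real roots with product $0$ or $-1$ generate a finite group, so the pair is conjugate under $W$ into the span of two vertices. The required relations therefore hold up to sign, and $\pi$ shows that the signs are correct.
\end{proof}

\begin{lemma}\label{transfer}
Let $(x_\beta)_{\beta\in\Phi}$ be a system of root vectors, and let $D\subseteq\Phi$ be an independent set forming a circuit with radical $\Z\eta$. If $(x_\beta)_{\beta\in D}$ is Clifford, then $[x_\beta,x_{\eta-\beta}]=0$ for some $\beta\in\pm D$.
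\end{lemma}

\begin{proof}
Take $\beta=d_uu$ with $u$ special. By Lemma \ref{posdef}, $\pm x_{\eta-\beta}$ is a Lie monomial in the root vectors of $D-u$. Now use that $(\beta,\eta-\beta)$ is even.
\end{proof}

For the rest of this section, $(x_\beta)$ is a system of root vectors on the roots $\Phi=\Phi_0+\Z\delta$ of a circuit $\Delta$ with at least three vertices. It is determined by its values on $\Phi_0$ and on one root of $\Phi_0+\delta$. We call an integer $m$ a \emph{period} if $x_{\beta+2m\delta}=x_\beta$ for all $\beta\in\Phi$. The periods form a subgroup of $\Z$.

\begin{lemma}\label{period}
\begin{enumerate}
\item If $x_{\rho+2m\delta}=x_\rho$ for one root $\rho$, then $m$ is a period.
\item If for some $\beta$ the element $[x_\beta,x_{\beta+m\delta}]$ commutes with all root vectors, then $m$ is a period.
\item The following are equivalent: $(x_v)_{v\in\Delta}$ is Clifford; $[x_\beta,x_{\delta-\beta}]=0$ for some $\beta$; the same holds for all $\beta$; and $1$ is a period.
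\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $(\rho,\gamma)=-1$, then bracketing with $x_\gamma$ passes the equation from $\rho$ to $\rho+\gamma$. Such steps connect all roots.

(ii) Let $(\rho,\beta)=-1$. The two sides of $[x_\beta,[x_{\beta+m\delta},x_\rho]]=[x_{\beta+m\delta},[x_\beta,x_\rho]]$ are $x_{\rho+m\delta}$ and $x_{\rho-m\delta}$, multiplied by the same sign. Now apply (i).

(iii) By Lemma \ref{transfer} and (ii), it remains to derive all statements from the last one. So let $1$ be a period. Write $\beta+\delta=\rho+\sigma$ with roots $\rho,\sigma$, and put $y=x_\rho$, $z=x_\sigma$ and $D=\ad x_\beta$. Then
$$[Dy,Dz]=\varepsilon(\rho,\sigma)x_{\beta-\delta}=\varepsilon(\rho,\sigma)x_{\beta+\delta}=[y,z].$$
As $D^2y=-y$ and $D^2z=-z$, we also have $D[Dy,Dz]=-D[y,z]$. Hence $2D[y,z]=0$, so $x_\beta$ commutes with $x_{\beta+\delta}=x_{\delta-\beta}$. Since $x_\beta$ depends only on $\bar\beta$, the map $\bar\beta\mapsto x_\beta$ is a homomorphism.
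\end{proof}

Now let $\Phi_0$ be of type $D$ or $E$, and let $\alpha\in\Phi_0$. Adjoin an element $y$ to the root vectors of a base of $\Phi_0$, as a vertex adjacent to the simple roots $\beta$ with $(\alpha,\beta)$ odd. If the resulting family is Clifford, we call $y$ a \emph{twin} of $\alpha$ on $\Phi_0$. By Lemma \ref{posdef} this does not depend on the base. In the corresponding quasi-Clifford algebra the new generator is $\bar\alpha r$, with $r$ central and $r^2=\one$, and the Lie algebra is spanned by the elements $\bar\gamma$ and $\bar\gamma r$, $\gamma\in\Phi_0$. We write $x'_\gamma$ for the image of $\bar\gamma r$, so that $x'_\alpha=y$.

\begin{lemma}\label{twin}
Let $y$ be a twin of $\alpha$ on $\Phi_0$. Suppose that each orbit of $W(\Phi_0)$ on ordered pairs of orthogonal roots contains a pair $(\beta,\gamma)$ with $[x_{\beta+\delta},x'_\gamma]=0$. Then $x'$ extends to $\Phi$ in such a way that $x^+_\beta=\frac12(x_\beta+x'_\beta)$ and $x^-_\beta=\frac12(x_\beta-x'_\beta)$ form two systems of root vectors centralizing each other.

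Moreover, if one of $x_\beta,x'_\beta$ commutes with one of $x_{\beta+m\delta},x'_{\beta+m\delta}$, then $m$ is a period of $(x_\beta)$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the set of orthogonal pairs $(\beta,\gamma)$ in $\Phi_0$ with $[x_{\beta+\delta},x'_\gamma]=0$. If $(\beta,\gamma)\in\Pi$ and $\rho\in\Phi_0\setminus\{\pm\beta\}$, then $x_\rho,x_{\beta+\delta},x'_\gamma$ form a Clifford family by Lemma \ref{three}. Conjugation by $\one+\rho$ shows that $(s_\rho\beta,s_\rho\gamma)\in\Pi$. If $(\beta,\rho)=-1$, then $s_\beta=s_{\beta+\rho}s_\beta s_\rho$ is a sequence of three such steps, taking $\beta$ to $\beta+\rho$, to $\rho$ and to $-\beta$. So $\Pi$ is invariant under $W(\Phi_0)$ and contains all orthogonal pairs.

Let $B$ be a base of $\Phi_0$ with highest root $\theta$. The root $u=\delta-\theta$ has a unique neighbor $c\in B$. Put $x'_u=-[x'_c,[x_c,x_u]]$. We check that $x^+$ and $x^-$ satisfy \eqref{lierel} on the affine diagram $B\cup\{u\}$ and centralize each other. On $B$ this holds because $\frac12(\one\pm r)$ are orthogonal central idempotents.

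Let $w\in B$ be adjacent to $c$. The elements $x_u,x_w,x'_w$ commute and are linked with $x_c$. By Lemma \ref{rootvectors} these four elements form a Clifford family of type $D_4$. In its quasi-Clifford algebra write the generator belonging to $x'_w$ as $wr$. Then $cr=-[wr,[w,c]]$ maps to $x'_c$, and $ur$ maps to $x'_u$. So the same argument applies to $\{u,c,w\}$. For the remaining $w\in B\setminus\{c\}$, both $x_w$ and $x'_w$ commute with $x_u,x_c,x'_c$, and hence with $x'_u$.

By Lemma \ref{rootvectors}, $x^+$ and $x^-$ extend to systems of root vectors on $\Phi$. Their sum is $x$, and their difference extends $x'$. Finally, the hypothesis of the last statement gives $[x^+_\beta,x^+_{\beta+m\delta}]=\pm[x^-_\beta,x^-_{\beta+m\delta}]$. This element centralizes both systems, so $m$ is a period of both by Lemma \ref{period}(ii).
\end{proof}

\section{Circuit relations and moves}\label{sect:contract}

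We call a family \emph{good} if it satisfies \eqref{lierel} and its restriction to every circuit is Clifford. It is \emph{locally good} if all its proper subfamilies are good. Clifford families are good. This section is devoted to the following result.

\begin{proposition}\label{key}
Let $X$ be a family on a graph $\Gamma$ with $n$ vertices.
\begin{enumerate}
\item[{\rm (A)}] If $X$ is locally good and $X/ab$ is not good, then $\Gamma$ is a circuit and $ab$ is null.
\item[{\rm (B)}] If $X$ is locally good, $\Gamma$ is a circuit and $n\geq4$, then $X$ extends to a system of root vectors on the roots of this circuit.
\item[{\rm (C)}] If $X$ is good, then so is every move of $X$.
\end{enumerate}
\end{proposition}

For $n\le3$ this follows from Lemma \ref{three}, as a triangle is a circuit all of whose edges are null. Let $n\geq4$ and assume the proposition for fewer vertices. Let $X'$ be the move at $ab$ of a locally good family $X$. By (C) for $n-1$ vertices,
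\begin{equation}\label{others}
X'-v\textrm{ is good for every vertex }v\neq a.
\end{equation}
In particular, $X/ab=X'-a$ is locally good.

We first show that (A) implies (B) and (C). In the situation of (B), the moves of Lemma \ref{circuit} preserve local goodness, by (A) and \eqref{others}. They lead to an affine diagram without triangles. Apply Lemma \ref{rootvectors} and undo the moves. This identifies $X$ up to signs with a family of root vectors, and the signs are removed by twisting with a character of the lattice.

In the situation of (C), the family $X/ab$ is good. Indeed, otherwise $\Gamma$ is a circuit by (A), so that $X$ and $X/ab$ are Clifford. Thus $X'$ is locally good, and we may assume that its graph is a circuit. By (B) it extends to a system of root vectors. Up to signs, $X$ consists of the root vectors of another basis of the lattice. The support of $\delta$ in that basis is a circuit, on which $X$ is Clifford. By Lemmas \ref{transfer} and \ref{period}, $X'$ is Clifford.

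It remains to prove (A). The graph $C=\Gamma/ab$ is a circuit on which the family $X/ab$ is not Clifford. Let $\Lambda,\Phi,\delta$ belong to $C$. If $n\geq5$, then by induction $X/ab$ extends to a system of root vectors $(x_\beta)_{\beta\in\Phi}$, and
\begin{equation}\label{noperiod}
1\textrm{ is not a period.}
\end{equation}
Define $\varphi:\Lambda\to\F_2$ by $\varphi(v)=f(a,v)$ for $v\in C$. Then $\varphi(b')=1$. Choose a special vertex $u$ of $C$, with $d_u=1$, and let $\Lambda_0,\Phi_0$ be as in Section \ref{sect:circuits}. Put $\varphi_0=\varphi|_{\Lambda_0}$.

\begin{lemma}\label{short}
If $\varphi(\delta)=0$ and $\varphi_0$ is short, then $\Gamma$ is a circuit and $ab$ is null.
\end{lemma}

\begin{proof}
Let $\mu$ represent $\varphi_0$, with $(\mu,\mu)<2$. Extend the form to $\Lambda\oplus\Z a$ by $(a,a)=2$, $(a,\delta)=0$ and $(a,\cdot)=(\mu,\cdot)$ on $\Lambda_0$. It is positive semidefinite with radical $\Z\delta$, and $(a,b')=\pm1$. Undoing the move gives a basis with graph $\Gamma$, in which $\delta$ has coefficients $\pm d_{b'}$ at $a$ and $b$.
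\end{proof}

In the next three lemmas $C$ is of type $D$ or $E$. We begin with some preparations. The \emph{level} of a root is its coefficient at $u$ in the basis $C$. A root is \emph{local} if it lies in the span of $C-v$ for some $v\in C$.

By \eqref{others}, Lemma \ref{posdef} and induction, $x_a$ forms a good family together with the root vectors of any base of the span of $C-v$. This has two consequences.
\begin{enumerate}
\item[(a)] If $\beta$ is local, then $x_a$ commutes with $x_\beta$ if $\varphi(\beta)=0$, and is linked with it otherwise.
\item[(b)] Let $\Psi$ be $\Phi_0$ or a subsystem of $\Phi_0$ of type $D_4$. If $\varphi\equiv(\alpha,\cdot)$ on $\Psi$ with $\alpha\in\Psi$, then $x_a$ is a twin of $\alpha$ on $\Psi$.
\end{enumerate}
To see (b), take a base of $\Psi$ with highest root $\alpha$. It extends to a base of $\Phi_0$, since $\Psi$ contains all roots in its rational span. Together with $a$ it forms an affine diagram, which is a circuit.

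Next, $\varphi_0\neq0$. Otherwise $b'=u$, and $b$ is the only neighbor of $a$ in $\Gamma$. Then $\Gamma-a$ is isomorphic to $C$, so $X-a$ is Clifford and $x_b$ commutes with $x_{\delta-u}$. So does $x_a$, and hence so does $x_u=\pm[x_a,x_b]$. This contradicts \eqref{noperiod}.

Finally, there is a local root of level $1$ on which $\varphi$ vanishes. If $\varphi(u)=0$, take $u$. Otherwise take a signed sum along a shortest path in $C$ from $u$ to another vertex with $\varphi=1$. Writing this root as $\delta-\theta$, we obtain
\begin{equation}\label{theta}
\theta\in\Phi_0,\qquad \varphi(\theta)=\varphi(\delta),\qquad [x_a,x_{\delta-\theta}]=0.
\end{equation}

A \emph{tetrad} is a set of four pairwise orthogonal roots whose sum is twice a root. Together with that root it generates a system of type $D_4$.

\begin{lemma}\label{odd}
If $C$ is of type $D_4$ or $E$, then $\varphi(\delta)=0$.
\end{lemma}

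\begin{proof}
Suppose that $\varphi(\delta)=\varphi(\theta)=1$.

Assume first that $\varphi_0$ is not short. Then there is a tetrad $\theta,\beta_1,\beta_2,\beta_3$ in $\Phi_0$ on which $\varphi=1$. Indeed, if $\varphi_0$ is represented by a root $\alpha$, take the tetrad through $\theta$ in a subsystem $D_4$ containing $\theta$ and $\alpha$. If $\varphi_0$ is exceptional, then by transitivity we may take the four half-integral roots with positive coordinates in the positions $1234$, $1256$, $1357$ and $1467$.

On the system $D_4$ of this tetrad, $\varphi$ is of root type. By (b), and since $\theta\equiv\beta_1+\beta_2+\beta_3$ modulo $2$,
$$[x_\theta,x_a]=\pm[x_{\beta_1},[x_{\beta_2},[x_{\beta_3},x_a]]].$$
The right hand side commutes with $x_{\delta-\theta}$. Hence so does $x_\theta=[x_a,[x_\theta,x_a]]$, contradicting \eqref{noperiod}.

Now let $\varphi_0$ be short, so that the type is $D_4$, $E_6$ or $E_7$. Represent $\varphi_0$ by a minuscule weight $\mu$ with $(\mu,\theta)=1$. No root $\gamma$ has $(\gamma,\theta)>0>(\gamma,\mu)$, as this would give $(\theta-\gamma,\mu)=2$. So in a base $B$ of $\Phi_0$ for which $\theta+\mu$ is dominant, both $\theta$ and $\mu$ are dominant.

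By (a) and \eqref{theta}, the relations \eqref{lierel} hold on $T=B\cup\{\delta-\theta,a\}$. This tree is the affine diagram with a new vertex $a$ attached at a special vertex. It is hyperbolic and has only one affine subdiagram. Its lattice is $\Lambda^+=\Lambda\oplus\Z a$, with $(a,\cdot)=-(\mu,\cdot)$ on $\Lambda_0$ and $(a,\delta)=-1$. By Lemma \ref{rootvectors} our root vectors extend to all real roots of $T$.

In a symmetric hyperbolic root lattice every nonzero isotropic vector is an imaginary root, and every isotropic root is conjugate to a null root of an affine subdiagram \cite[Propositions 5.10 and 5.7]{Kac}. So the primitive isotropic vectors of $\Lambda^+$ are the vectors $\pm w\delta$ with $w\in W(T)$. The roots orthogonal to $w\delta$ are those of $w\Phi$. Call such a vector $\eta$ \emph{trivial} if $[x_\beta,x_{\eta-\beta}]=0$ for some root $\beta\perp\eta$. By Lemma \ref{period} this then holds for all such $\beta$.

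Take a vertex $\beta\neq a$ of $T$ that is not adjacent to $a$. Since $s_a\delta=\delta+a$, we have
$$[x_{wa},[x_{w\beta},x_{w\delta-w\beta}]]=\pm[x_{w\beta},x_{ws_a\delta-w\beta}].$$
So if $w\delta$ is trivial, then so is $ws_a\delta$. The other simple reflections fix $\delta$. As $\delta$ is not trivial, no primitive isotropic vector is trivial.

We have $|(a,v)|\le1$ for $v\in C-u$, and $(a,u)\in\{0,-1,-2\}$. In the last case $x_a$ and $x_u$ commute, so that $a+u$ would be trivial. Hence $|(a,v)|\le 1$ for all $v\in C$. Undoing the move, we see that $X$ consists up to signs of the root vectors of a basis of $\Lambda^+$ with all products in $\{0,\pm1,\pm2\}$. By Lemma \ref{critical} this basis contains a circuit, which is a proper subset because $\Lambda^+$ is indefinite. So $X$ is Clifford on it, and its radical vector is trivial by Lemma \ref{transfer}. This is a contradiction.
\end{proof}

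\begin{lemma}\label{exceptional}
If $C$ is of type $E$ and $\varphi(\delta)=0$, then $\varphi_0$ is not exceptional.
\end{lemma}

\begin{proof}
Suppose it is. As $\varphi(\theta)=0$, we may assume that $\theta=e_1-e_2$. Put $\beta_i=e_{2i+1}-e_{2i+2}$ for $i=1,2,3$, and $c=\frac12(\theta+\beta_1+\beta_2+\beta_3)$. These roots generate a system $\Psi$ of type $D_4$ on which $\varphi\equiv(\theta,\cdot)$. By (b), $x_a$ is a twin of $\theta$ on $\Psi$. Comparing degrees we find
\begin{equation}\label{fourth}
x'_{\beta_3}=\pm[x_c,[x_a,[x_{\beta_1},[x_{\beta_2},x_c]]]].
\end{equation}

Let $c'=\frac12(1,1,1,-1,1,-1,-1,-1)$. Then $(c',\theta)=0$ and $(c',\beta_1)=(c',\beta_2)=1$. The roots $c,\beta_1,\beta_2$ and $c-c'=e_7-e_2$ generate a second system $D_4$, on which $\varphi\equiv(\beta_1,\cdot)$. By (b) for this system, \eqref{fourth} remains true with $c'$ in place of $c$. So $x'_{\beta_3}$ commutes with $x_{\delta-\theta}$. By symmetry, so do $x'_{\beta_1}$ and $x'_{\beta_2}$.

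The pairs $(-\theta,\beta_i)$ represent all orbits of orthogonal pairs in $\Psi$. Thus Lemma \ref{twin} applies to $\Psi+\Z\delta$. As $x'_\theta=x_a$ commutes with $x_{\theta-\delta}$, we find that $1$ is a period on $\Psi+\Z\delta$. By Lemma \ref{period}(i) this contradicts \eqref{noperiod}.
\end{proof}

\begin{lemma}\label{roottype}
If $C$ is of type $D$ or $E$ and $\varphi(\delta)=0$, then $\varphi_0$ is not of root type.
\end{lemma}

\begin{proof}
Suppose that $\varphi\equiv(\alpha,\cdot)$ on $\Lambda$, with $\alpha\in\Phi_0$. This assumption does not depend on the choice of $u$. We claim that $u$ and $\alpha$ can be chosen such that
\begin{equation}\label{claim}
\textrm{each component of }\Phi_0\cap\alpha^\perp\textrm{ contains a root }\beta\textrm{ with }[x_a,x_{\beta+\delta}]=0.
\end{equation}

Assume this for the moment. Then $x_a=x'_\alpha$ is a twin by (b), and Lemma \ref{twin} applies. Write $\alpha=\sum_{v\in C}c_vv$, and let $c_v\neq0$. The set $(C-v)\cup\{\alpha\}$ is independent, and its span contains $c_v\delta$, because $c_v\delta-d_v\alpha$ has coefficient $0$ at $v$. Let $m\delta$ be the least positive multiple of $\delta$ in this span. Then $m$ divides $c_v$, and the support of $m\delta$ is a circuit.

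With $x'_\alpha$ attached to $\alpha$, the family on this circuit is a subfamily of $X'-v$, so it is Clifford. As in the proof of Lemma \ref{transfer}, for some $\beta$ one of $x_\beta,x'_\beta$ commutes with one of $x_{m\delta-\beta},x'_{m\delta-\beta}$. By Lemma \ref{twin}, $m$ is a period, and hence so is $c_v$. The greatest common divisor of the $c_v$ is $1$, which contradicts \eqref{noperiod}. It remains to prove \eqref{claim}.

\smallskip
\emph{Type $D_k$.} View $C$ as two cycles joined by a path. Let $u,u'$ be the edges at a point $h$ of degree two on the first cycle, and let $u''$ be an edge of the second. All three are special, so the spans of $C-u'$ and of $C-u''$ map isomorphically onto $\Lambda/\Z\delta$. On the first span the level is given by the weight $\pm e_h$. On the second it vanishes on a spanning tree, so it is given by a weight $\nu=(\pm\frac12,\dots,\pm\frac12)$.

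The roots orthogonal to $e_h$ and $\nu$ form a system $\Theta$ of type $A_{k-2}$. Every root of $\Phi_0$ outside $\Theta$ is congruent modulo $\delta$ to a local root of level $\pm1$. By (a), it suffices to choose $\alpha$ such that no component of $\Phi_0\cap\alpha^\perp$ lies in $\Theta$.

Up to sign, the roots representing $\varphi_0$ form a pair $e_i\pm e_j$ if $k\geq5$, and a tetrad if $k=4$. At most one of them lies in $\Theta$; if there is one, take it as $\alpha$. The components of $\Phi_0\cap\alpha^\perp$ are the systems $A_1$ of the other representing roots and, for $k\geq5$, a system $D_{k-2}$ consisting of pairs $\pm e_p\pm e_q$. None lies in $\Theta$.

\smallskip
\emph{Type $E_k$.} Here $\Psi=\Phi_0\cap\alpha^\perp$ is irreducible of rank $k-1$. If some special vertex is orthogonal to $\alpha$, we take it as $u$ and are done. So assume that there is none.

The set of roots $\beta\perp\alpha$ with $[x_a,x_\beta]=0$ contains $\Psi$. It is closed under negation and under adding two roots with product $-1$. So it equals $\Psi+N\Z\delta$ for some $N\geq0$, and we must show that $N=1$. Suppose that a prime $p$ divides $N$. By (a), the level of every local root orthogonal to $\alpha$ is divisible by $p$. We deduce:
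\begin{quote}
$(\ast)$ If a proper connected subgraph $A$ of $C$ contains $u$ and a vertex $w\neq u$ with $\varphi(w)=1$, then $A$ spans a lattice of type $A$.
\end{quote}
Indeed, on the span of $A$ the form $(\alpha,\cdot)$ is given by a minuscule weight or by a root. In types $D$ and $E$ either one is a fundamental weight for a suitable base, so its kernel is spanned by roots. Then the level is congruent modulo $p$ to a multiple of $(\alpha,\cdot)$. Evaluation at $w$ shows that this multiple is zero, and evaluation at $u$ gives a contradiction.

Take $w\neq u$ with $\varphi(w)=1$, and enlarge a shortest path from $u$ to $w$ to a connected subgraph $C-v$. By $(\ast)$ it spans a lattice $A_k$, so its vertices $\pm(e_i-e_j)$ are the edges of a tree on $k+1$ points. Modulo $\delta$, the vertex $v$ is a weight of $A_k$ of norm $2$ outside the root lattice. Therefore
$$v\equiv\pm\Big(\sum_{i\in I}e_i-\frac1d\sum_{i}e_i\Big),\quad\textrm{where }(k,|I|,d)=(7,4,2)\textrm{ or }(8,3,3),$$
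and $d=|d_v|$. If $t$ is a pendant edge of the tree, then $C-t$ is connected. Its determinant is $2k-jl$ with $\{j,l\}=\{3,4\}$, $\{2,6\}$ or $\{3,5\}$, that is, $2$, $4$ or $1$. So $C-t$ is not of type $A_k$. By $(\ast)$, the tree is a path with end edges $u$ and $w$. By $(\ast)$ applied to $C-w$, the map $\varphi$ vanishes on all vertices other than $u$ and $w$.

If a vertex had product $\pm2$ with $\alpha$, then $\varphi$ would be $1$ on all its neighbors. This is impossible for the vertices of the path, and also for $v$, since $C$ is neither a path nor a cycle. So $\alpha$ has product $\pm1$ with $u$ and $w$, and $0$ with all other vertices.

Change signs so that the path consists of the roots $e_i-e_{i+1}$. Their sum is a local root of level $\pm1$, so it is not orthogonal to $\alpha$. Hence $(\alpha,u)=(\alpha,w)$, and $(\alpha,\delta)=0$ gives $d_w=-d_u$. By the formula for $v$, the coefficients of $\delta$ along the path are, up to a common sign, partial sums of a sequence with terms $-1$ and $d-1\le2$. They are nonzero and change sign, so two consecutive ones are $-1$ and $1$. One of these belongs to an inner vertex of the path, which is then special and orthogonal to $\alpha$. This contradiction proves \eqref{claim}.
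\end{proof}

\begin{proof}[End of the proof of Proposition \ref{key}]
Lemmas \ref{short}--\ref{roottype} prove (A) whenever the contraction is of type $D_4$ or $E$. So let $C$ be of type $A_k$, or of type $D_k$ with $k\geq5$.

In type $A_k$ every edge of $C$ is null, and contracting it deletes one index. In type $D_k$ at most two points have degree above two, and at most two other points lie on a cycle of length two. At any remaining point, the two incident roots form a null edge of $C$. Contracting it deletes that point and gives a circuit of type $D_{k-1}$.

Let $e$ be a null edge of $C$ of this kind. The family on $C/e$ is not Clifford, by Lemmas \ref{transfer} and \ref{period}, or by Lemma \ref{three} if $C$ is a triangle. We define an edge $e_1$ of $\Gamma$ and a vertex $c\in\{a,b\}$. If $b'\notin e$, put $e_1=e$ and $c=a$. If $e=b'v$, then $v$ is adjacent to exactly one of $a,b$; let $e_1$ be this edge and $c$ the other one of $a,b$. By the Jacobi identity, the family on $C/e$ is, up to signs, a contraction of $X/e_1$.

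The family $X/e_1$ is locally good. By induction, $\Gamma/e_1$ is a circuit, with lattice spanned by $C/e$ and $c$, and with radical $\Z\delta$. Hence $f(c,\cdot)$ vanishes on $\delta$, and it is short on the span of $C/e$ modulo $\delta$. Since $f(a,\cdot)=\varphi$ and $f(b,\cdot)=\varphi\circ s_{b'}$, we obtain $\varphi(\delta)=0$. By Lemma \ref{short} we may assume that $\varphi_0$ is not short. We show that then $\Gamma/e_1$ is of type $E$ for a suitable $e$.

In type $A_k$ the parts of $\varphi_0$ have sizes $3\le j\le l$ with $jl\geq2(j+l)$. Choose $e$ so as to delete an index of the larger part that is not involved in $b'$. The restriction is short, so its parts have sizes $3,5$ or $4,3$. Modulo $\delta$, the lattice of $\Gamma/e_1$ then has rank $8$ and determinant $1$, or rank $7$ and determinant $2$.

In type $D_k$, Lemma \ref{roottype} leaves the weights $(1^j,0^{k-j})$ with $3\le j\le k/2$, and the half-integral weights with $k\geq8$. The restriction to $D_{k-1}$ is short only for a half-integral weight with $k=8$. This gives rank $8$ and determinant $1$.

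So $\Gamma/e_1$ is a circuit of type $E$, and $X/e_1$ is not Clifford, since one of its contractions is not. By the case already proved, $\Gamma$ is a circuit and $e_1$ is null. By the uniqueness in Lemma \ref{circuit}, its radical vector lies in the span of $C/e$, and hence in the span of $C$. Thus $ab$ is null.
\end{proof}

\begin{corollary}\label{goodposdef}
A good family on a proper subgraph of a circuit is Clifford.
\end{corollary}

\begin{proof}
By Lemma \ref{posdef} and Proposition \ref{key}(C), moves carry it to a good family on a Dynkin diagram of finite type. Now apply Lemma \ref{rootvectors}.
\end{proof}

\section{A characterization of the Lie algebra of a graph}\label{sect:char}

We use the following theorem of Hall \cite{Hall1,Hall2}. Consider a connected partial linear space with three points on each line, in which any two intersecting lines generate a dual affine plane of order $2$. Then it is isomorphic to one of the spaces denoted $\mathcal{H}(V,f)$, $\mathcal{H}(V,Q)$ and $\mathcal{T}(\Omega,\Omega')$ in \cite[Section 9]{Cuy}. In particular, its points can be identified with distinct vectors of an $\F_2$-space in such a way that every line has sum $0$. Only this consequence is needed.

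\begin{proposition}\label{pairs}
Let $\fg$ be a $V$-graded Lie algebra generated by elements $x_v$ of degree $v$, with a homomorphism $\pi:\fg\to\fK(\Gamma)$ such that $\pi(x_v)=v$. Let $\cD$ be the smallest set that contains all $\pm x_v$, and contains $[s,t]$ whenever $s,t\in\cD$ and $f(\deg s,\deg t)=1$.

Suppose that $s,t\in\cD$ commute if $f(\deg s,\deg t)=0$ and are linked otherwise. Then $\pi$ is an isomorphism.
\end{proposition}

\begin{proof}
The set $\cD$ spans $\fg$, and $\pi$ maps each $s\in\cD$ to a basis element of $\fC(\Gamma)$, up to sign. So it suffices to show that elements of $\cD$ of equal degree agree up to sign. For this we may assume that $\Gamma$ is connected and has an edge.

Take the elements of $\cD$ up to sign as points, and the triples $\{s,t,[s,t]\}$ with $s,t$ linked as lines. This is a connected partial linear space. Given two distinct lines through $s$, we can choose points $t\neq s$ on one and $t'\neq s$ on the other that commute. By Lemma \ref{three} the lines generate the dual affine plane on
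$$s,\quad t,\quad t',\quad [t,s],\quad [t',s],\quad [t,[t',s]].$$
These six points are distinct. Indeed, only commuting ones could coincide, and each of the three possible coincidences would make the two lines equal.

By Hall's theorem there is an injective map $\iota$ from the points to an $\F_2$-space such that lines have sum $0$. The linear map on $V$ with $v\mapsto\iota(x_v)$ sends $\deg s$ to $\iota(s)$ for all $s\in\cD$. So a point is determined by its degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainlie}]
The elements of $[v,\fK(\Gamma)]$ anticommute with $v$, so a product of two of them commutes with $v$. Thus (i) implies (ii). It also implies (iii), since $(u,\delta-d_uu)$ is even.

For the converse statements we may take $\fg$ to be presented by \eqref{lierel} together with (ii), or together with (iii). Then $\fg$ is $V$-graded and maps onto $\fK(\Gamma)$. We verify the hypothesis of Proposition \ref{pairs}.

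Assume (ii). Call a homogeneous element $s$ \emph{regular} if $\ad s$ vanishes in the degrees $p$ with $f(\deg s,p)=0$ and has square $-1$ in all other degrees. For $D=\ad x_v$, put $\fg_0=\ker D$ and $\fg_1=\ker(D^2+1)$. Then $[\fg_0,\fg_i]\subseteq\fg_i$, and $[\fg_1,\fg_1]\subseteq\fg_0$ by (ii). Since $x_w\in\fg_{f(v,w)}$, the element $x_v$ is regular.

Let $s$ be regular and $D=\ad s$. Let $\tau_s$ act as the identity on $\ker D$ and as $D$ on $\ker(D^2+1)$. For $y,z$ in the latter space, $D[y,Dz]=0$ gives $[Dy,Dz]=[y,z]$. So $\tau_s$ is an automorphism, and it permutes the degrees by an isometry of $f$. If $t$ is regular and $f(\deg s,\deg t)=1$, then $[s,t]=\tau_s(t)$ is regular. Hence all elements of $\cD$ are regular, as required.

Assume (iii). We show by induction on its size that $(x_v)$ is Clifford on each circuit $\Delta$. For at most three vertices this is Lemma \ref{three}. Otherwise the family on $\Delta$ is locally good, so it extends to root vectors by Proposition \ref{key}(B). By Corollary \ref{goodposdef} the value of $m_\Delta$ is $\pm x_{\delta-d_uu}$, and Lemma \ref{period}(iii) applies. So $(x_v)$ is good.

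Now let $Y$ be a finite good family and $ab$ an edge. Adjoin $[y_a,y_b]$ as a new vertex $b'$, with adjacency given by $f(a+b,\cdot)$. The larger family is again good. Indeed, a subfamily that omits one of $a,b,b'$ is contained, up to sign, in $Y$ or in a move of $Y$, so it is good by Proposition \ref{key}(C). If a circuit $\Delta$ contains all three, then the family on $\Delta-b'$ is Clifford by Corollary \ref{goodposdef}, and hence so is the family on $\Delta$ by Lemma \ref{subst}.

Starting from a finite set of generators and repeating this step, we find any two elements of $\cD$, up to sign, in a good family whose graph is given by $f$. So they commute or are linked, as required.
\end{proof}

\begin{remark}
If $3$ is invertible in $R$, then (ii) is equivalent to $(\ad x_v)^3=\lambda(v)\ad x_v$ for all $v$. This identity follows from (i). Conversely, if $D=\ad x_v$ satisfies $D^3=-D$ and $y,z$ lie in its image, then $D^3[y,z]=-4D[y,z]$, so that $3D[y,z]=0$. In characteristic $3$ the map $D^3$ is a derivation, and the cubic identity already follows from \eqref{lierel}.
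\end{remark}

\section{Loop algebras, spin representations and Kac-Moody algebras}\label{sect:kac}

We first show that every circuit needs its relation.

\begin{proof}[Proof of Theorem \ref{optimal}]
If $\Gamma$ is not a circuit, then a family whose proper subfamilies are Clifford satisfies \eqref{lierel} and Theorem \ref{mainlie}(iii). So it is Clifford.

Let $\Gamma$ be a circuit, and choose $\varepsilon$ such that it factors through $\Lambda/\Z\delta$. Let $\mathfrak{s}=(\Lambda_0\otimes R)\oplus\bigoplus_{\gamma\in\Phi_0}RE_\gamma$ be the Chevalley algebra, with $[E_\gamma,E_{-\gamma}]=-\gamma$ and $[E_\beta,E_\gamma]=\varepsilon(\beta,\gamma)E_{\beta+\gamma}$ for $(\beta,\gamma)=-1$; see \cite[Section 7.8]{Kac}. In $\mathfrak{s}\otimes R[t,t^{-1}]$ the elements
$$x_{\gamma+m\delta}=E_\gamma\otimes t^m+E_{-\gamma}\otimes t^{-m}$$
form a system of root vectors. Proper subsets of $\Gamma$ span positive definite lattices, so all proper subfamilies of $(x_v)_{v\in\cV}$ are Clifford. But $[x_\gamma,x_{\gamma+\delta}]=\gamma\otimes(t-t^{-1})\neq0$. By Lemma \ref{period} the whole family is not Clifford.
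\end{proof}

Theorem \ref{optimal} concerns the list of graphs. It does not assert that the relations $r_\Delta$ are independent inside a given larger graph $\Gamma$.

\begin{example}
Affine Dynkin diagrams are circuits, but their relations do not suffice in general. Let $\Gamma$ consist of two adjacent vertices $p,q$ and three pairwise nonadjacent common neighbors $l_1,l_2,l_3$. Put $(p,q)=1$ and $(p,l_i)=(q,l_i)=-1$. This is a circuit of type $D_4$ with $\delta=p+q+l_1+l_2+l_3$. Its only affine subdiagrams are triangles. By Theorem \ref{optimal} their relations do not imply
$$[q,[l_1,[l_2,[l_3,p]]]]=0.$$
\end{example}

Now let $R$ be a field of characteristic $0$ and let $\Gamma$ be finite. By \cite{Berman}, the compact subalgebra $\mathfrak{k}$ of the Kac-Moody algebra with diagram $\Gamma$ is presented by \eqref{lierel} with $\lambda=-1$. Every generalized spin representation of $\mathfrak{k}$, in the sense of \cite{HKL}, factors through $\fK(\Gamma)$. Left multiplication on $\fC(\Gamma)$ gives one that is faithful on $\fK(\Gamma)$; see \cite[Section 11]{Cuy}.

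\begin{corollary}\label{spin}
The common kernel of the generalized spin representations of $\mathfrak{k}$ is the ideal generated by the elements $r_\Delta$, where $\Delta$ runs through the circuits in $\Gamma$ with at least three vertices. If $\Gamma$ is a forest, these circuits are its affine subdiagrams.
\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{mainlie}. On a tree, sign changes make all products along edges equal to $-1$. So a circuit that is a tree is an affine diagram.
\end{proof}

\begin{example}
For $n\geq9$ the diagram $E_n$ has only one affine subdiagram, namely $E_9$. Let $u$ be its special vertex and $\theta$ the highest root of $E_8$. The kernel in Corollary \ref{spin} is generated by the single element $[x_u,x_\theta]$. For instance, the real compact subalgebra of type $E_{10}$ has the quotient $\fK(E_{10})\cong\mathfrak{so}(32,\mathbb{R})$, see \cite{HKL,Cuy}. The elements attached to null roots are known to lie in the kernel \cite{KNC}. We find that the one relation $[x_u,x_\theta]=0$ already defines this quotient.
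\end{example}

\section{Jordan algebras}\label{sect:jordan}

Let $J$ be as in Theorem \ref{mainjordan}. Extending scalars as in Section \ref{sect:moves}, we may now assume that all labels are $1$. We use a construction of Tits \cite{Tits}, and refer to \cite{McC} for the basic facts on Jordan algebras.

Let $L_a$ denote multiplication by $a\in J$. The operators $D_{a,b}=L_aL_b-L_bL_a$ span a Lie algebra $\mathfrak{d}$ of derivations of $J$, under the usual commutator. Let $\mathbb{H}$ be the quaternion algebra over $R$ with standard basis $1,\qi,\qj,\qk$. Let $\mathfrak{s}$ be the span of $\qi,\qj,\qk$, with the bracket $\frac12(\xi\eta-\eta\xi)$ and the form $\langle\cdot,\cdot\rangle$ for which these elements are orthonormal. Then $\fg=(\mathfrak{s}\otimes J)\oplus\mathfrak{d}$ is a Lie algebra, with
$$[\xi\otimes a,\eta\otimes b]=[\xi,\eta]\otimes(a\circ b)-\langle\xi,\eta\rangle D_{a,b},\qquad [d,\xi\otimes a]=\xi\otimes d(a).$$
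The Jacobi identity follows from $[[\xi,\eta],\zeta]=\langle\xi,\zeta\rangle\eta-\langle\eta,\zeta\rangle\xi$ and the linearized Jordan identity $D_{a\circ b,c}+D_{b\circ c,a}+D_{c\circ a,b}=0$, so it holds over $R$.

\begin{lemma}\label{peirce}
Let $s\in J$ with $s\circ s=\one$, and let $x=\xi\otimes s$ with $\xi\in\{\qi,\qj,\qk\}$. Then $[x,[[x,y],[x,z]]]=0$ for all $y,z\in\fg$.
\end{lemma}

\begin{proof}
The Peirce decomposition for the idempotent $\frac12(\one+s)$ gives a $\Z/2\Z$-grading $J=J_+\oplus J_-$, where $L_s^2=1$ on $J_+$ and $L_s=0$ on $J_-$. Moreover $D_{s,a}=0$ for $a\in J_+$. Grade $\mathfrak{s}$ by declaring $\xi$ even and the other two basis elements odd. This yields a $\Z/2\Z$-grading of $\fg$ in which $x$ is even.

The element $x$ centralizes the even part of $\mathfrak{s}\otimes J$. If $d\in\mathfrak{d}$ is even, then $d(s)\in J_+$ and $s\circ d(s)=0$, so $d(s)=0$. Hence $x$ centralizes the even part of $\fg$. It follows that $[x,y]$ and $[x,z]$ are odd, so their bracket commutes with $x$.
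\end{proof}

\begin{proof}[Proof of Theorem \ref{mainjordan}]
Let $\widehat\Gamma$ arise from $\Gamma$ by adding an isolated vertex $q$, and then a vertex $p$ adjacent to all others. Give all its vertices the label $-1$, and consider the assignment
\begin{equation}\label{cone}
p\mapsto\qi\otimes\one,\qquad q\mapsto\qj\otimes\one,\qquad v\mapsto\qj\otimes x_v\quad(v\in\cV).
\end{equation}
These elements of $\fg$ satisfy \eqref{lierel}. Indeed, $\qi\otimes\one$ is linked with $\qj\otimes s$ whenever $s\circ s=\one$, and $\qj\otimes\one$ commutes with $\qj\otimes J$. If $v\not\sim w$, then $x_w$ lies in the space $J_+$ of $x_v$, so $D_{x_v,x_w}=0$. If $v\sim w$, then
$$[\qj\otimes x_v,[\qj\otimes x_v,\qj\otimes x_w]]=\qj\otimes D_{x_v,x_w}(x_v)=-\qj\otimes x_w.$$
By Lemma \ref{peirce} and Theorem \ref{mainlie}, \eqref{cone} extends to a homomorphism $\psi:\fK(\widehat\Gamma)\to\fg$.

With $v$ in place of $x_v$, \eqref{cone} identifies $\fC(\widehat\Gamma)$ with $\mathbb{H}\otimes\fC(\Gamma)$. Both in this algebra and in $\fg$ we have
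$$\qk\otimes a=[\qi\otimes\one,\qj\otimes a],\qquad \qi\otimes b=[\qj\otimes\one,\qk\otimes b],\qquad \qj\otimes(a\circ b)=[\qk\otimes a,\qi\otimes b].$$
By induction on length, for every Jordan monomial $a$ in the vertices, $\qj\otimes a$ lies in $\fK(\widehat\Gamma)$ and is mapped by $\psi$ to $\qj$ tensored with the same monomial in the $x_v$. So $\psi(\qj\otimes a)=\qj\otimes\sigma(a)$ defines a linear map $\sigma:\fJ(\Gamma)\to J$ which respects all monomials. This is the required homomorphism.
\end{proof}

\begin{remark}
In \cite[Section 12]{Cuy}, Zelmanov's classification is used to dispense with the associative algebra when $J$ is simple over a field and not of dimension $27$, and $\Gamma$ and its complement are connected. Theorem \ref{mainjordan} needs none of these assumptions.
\end{remark}

\end{document}
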